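\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\bT}{\mathbf T}
\newcommand{\oT}{\overline{\mathbf T}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bD}{\mathbf D}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Tab}{\mathrm{Tab}}

\title{Vector valued Macdonald polynomials\\ without triangularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
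\maketitle

\begin{abstract}
Dunkl and Luque showed that the paths of a Yang-Baxter graph produce a basis of
simultaneous eigenfunctions of the Cherednik operators on polynomials with values in an
irreducible Hecke module, and that each polynomial depends only on the end of its path.
We give a short, self-contained proof in which no polynomial is expanded into monomials.
The basis property is a dimension count, and independence of the path comes from four
local identities. The commutativity of the Cherednik operators and the values of the
canonical bilinear form follow.
\end{abstract}

\section{Introduction}

Let $V_\lambda$ be the irreducible module of the Hecke algebra attached to a partition
$\lambda$ of $N$. The vector valued Macdonald polynomials of Dunkl and Luque \cite{DL}
have $N$ variables and coefficients in $V_\lambda$. One computes them by starting from a
constant and walking through a directed graph, each arrow of which carries an operator.
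The main theorem of that paper \cite[Theorem 4.12]{DL} makes three assertions: every path
gives a simultaneous eigenfunction of the Cherednik operators, with explicit eigenvalues;
the result depends only on the end of the path; and these eigenfunctions form a basis. It
is Theorem~\ref{main} below.

In \cite{DL} the action of the double affine Hecke algebra is set up by means of seven
operator identities, checked on monomials, and the eigenvalues are then followed along the
arrows. Control over the whole spectrum comes from the triangularity of the Cherednik
operators for a dominance order, and leading coefficients are described by Hecke elements
attached to multi-indices. Triangularity is also the starting point of Griffeth's work on
the Jack case \cite{G}. A second treatment, for re-oriented Cherednik operators, is due to
Bechtloff Weising \cite[Proposition 3.2]{BW}. It uses an induced module of the double
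affine Hecke algebra, a Mackey decomposition, and the extended affine symmetric group.

None of these tools is needed. The operator on each arrow is injective, so a path cannot
produce zero. The vertices have distinct spectral vectors, and in each degree their number
is the dimension of the space. This proves the basis property, and the Cherednik operators
commute because they turn out to be diagonal. Two arrows with the same end always close up
to a square or a hexagon, which gives independence of the path. Finally, a single cubic
identity yields both the braid relation on vector valued polynomials and the Yang-Baxter
equation. The only result we quote is the seminormal form of $V_\lambda$.

The ingredients have a long history, and our contribution is the way they are combined.
The operators on the arrows are the intertwiners of Knop \cite{K}, Sahi \cite{S} and
Cherednik \cite{C}, and the graph goes back to Lascoux \cite{L}. The invertibility and the
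braid relations of intertwiners are standard tools \cite{C,SV}. The commutation rules of
Section~3 are those of the scalar theory \cite{BF}, and testing a relation by commuting it
with the variables is a familiar device for affine Hecke algebras (compare
\cite[Chapter 4]{M}). Lemma~\ref{intertwine} is the eigenvalue computation of \cite{DL},
which we keep. The passage from local to global confluence is Newman's argument \cite{N};
the confluence of the scalar graph is discussed in \cite{CGL}.

Section 2 contains the cubic identity and recalls the modules $V_\lambda$. Section 3
proves the relations between the operators. Section 4 describes the graph and proves the
theorem. Section 5, which is not part of that proof, applies it to the bilinear form.

\section{Hecke algebra}

\subsection{Definitions and a cubic identity}

Let $N\ge2$, $\K=\mathbb C(q,s)$ and $\kappa=1-s$. Operators act on the right, so $AB$
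means $A$ followed by $B$. We write $\overline A=A+\kappa$. The Hecke algebra
$\mathcal H_N(s)$ has generators $T_1,\dots,T_{N-1}$ and relations
\begin{equation}\label{hecke}
T_i\overline T_i=s,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|>1).
\end{equation}
The first one says that $(T_i+1)(T_i-s)=0$, or that $\overline T_i=sT_i^{-1}$. The other
two give, for $j\le i<k$,
\begin{equation}\label{shift}
(T_j\cdots T_k)T_i=T_{i+1}(T_j\cdots T_k),\qquad
T_i(T_k\cdots T_j)=(T_k\cdots T_j)T_{i+1}.
\end{equation}

\begin{lemma}\label{cubic}
Let $A,B$ be operators with $A\overline A=B\overline B=s$, and let $a,b,c$ be scalars with
$ab+bc-ac=\kappa b$. Then
\[
(A+a)(B+b)(A+c)-(B+c)(A+b)(B+a)=ABA-BAB.
\]
\end{lemma}

\begin{proof}
The two sides differ by $b(A^2-B^2)+(ab+bc-ac)(A-B)$, and $A^2-B^2=-\kappa(A-B)$.
\end{proof}

\subsection{Tableaux and modules}

Diagrams are drawn with the longest row at the bottom. Let $\Tab_\lambda$ be the set of
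reverse standard tableaux (RST) of shape $\lambda$, that is, fillings by $1,\dots,N$ that
decrease rightwards and upwards. The content $\CT_\TT[k]$ is the column index minus the
row index of the cell of $k$, and $\TT^{(k,k+1)}$ is $\TT$ with $k$ and $k+1$ exchanged.
The RST that has $N,N-1,\dots,1$ entered column by column is $\TT_\lambda$.

The entries of an RST decrease along each diagonal, so the contents determine the tableau.
There are two possibilities for the entries $k$ and $k+1$.
\begin{itemize}
\item They occupy adjacent cells. Then their contents differ by $1$, and $\TT^{(k,k+1)}$
is not an RST.
\item One is strictly above and strictly to the left of the other. Then its content is
smaller by at least $2$, and $\TT^{(k,k+1)}$ is an RST.
\end{itemize}

We use the seminormal form \cite{H,DJ}: the $\mathcal H_N(s)$-module $V_\lambda$ has
$\Tab_\lambda$ as a basis, and
\begin{equation}\label{murphy}
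\TT\phi_i=s^{\CT_\TT[i]}\,\TT,\qquad\text{where }
\phi_i=s^{i-N}T_i\cdots T_{N-1}T_{N-1}\cdots T_i\quad(1\le i\le N).
\end{equation}
The basis is normalized so that
\begin{equation}\label{normal}
\TT\Bigl(T_k+\frac{\kappa}{1-s^{-d}}\Bigr)=\TT^{(k,k+1)}\qquad\text{if }
d=\CT_\TT[k]-\CT_\TT[k+1]\ge2.
\end{equation}
This normalization is used only in Section 5.

\section{Vector valued polynomials}

\subsection{Action of the Hecke algebra}

Let $\M_\lambda=\K[x_1,\dots,x_N]\otimes V_\lambda$, and identify $V_\lambda$ with the
constants. In an operator identity $x_i$ stands for multiplication by $x_i$. The
transposition $s_i$ exchanges $x_i$ and $x_{i+1}$ in a polynomial, and the entries $i$ and
$i+1$ of a vector. The operators of \cite{DL} are
\begin{align*}
(f\otimes u)\bT_i&=\kappa x_{i+1}\frac{f-fs_i}{x_i-x_{i+1}}\otimes u+fs_i\otimes uT_i,\\
(f\otimes u)\bw&=f(qx_N,x_1,\dots,x_{N-1})\otimes uT_1\cdots T_{N-1}.
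\end{align*}
They preserve the degree, and $\bT_i=T_i$ on $V_\lambda$. Clearly $\bT_i$ commutes with
multiplication by any polynomial symmetric in $x_i,x_{i+1}$. Moreover
\begin{equation}\label{xT}
x_i\bT_i=\oT_ix_{i+1},\qquad \bT_ix_i=x_{i+1}\oT_i.
\end{equation}
The first relation comes from $x_if-(x_if)s_i=(x_i-x_{i+1})f+x_{i+1}(f-fs_i)$, and the
second follows because $\bT_i$ commutes with $x_i+x_{i+1}$. From the definition of $\bw$,
and \eqref{shift} on $V_\lambda$, we read off
\begin{equation}\label{w}
x_{i+1}\bw=\bw x_i\quad(i<N),\qquad x_1\bw=q\bw x_N,\qquad
\bT_{i+1}\bw=\bw\bT_i\quad(i<N-1).
\end{equation}

\begin{proposition}\label{action}
The operators $\bT_i$ satisfy the relations \eqref{hecke}.
\end{proposition}

\begin{proof}
For $|i-j|>1$, the operators $\bT_i$ and $\bT_j$ involve disjoint pairs of variables and
commuting operators on $V_\lambda$, so they commute. It remains to treat
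\[
Q=\bT_i\oT_i-s\qquad\text{and}\qquad \Delta=ABA-BAB,\quad\text{where }
A=\bT_i,\ B=\bT_{i+1}.
\]
Both vanish on $V_\lambda$. It is therefore enough to show that their kernels are stable
under multiplication by the variables.

By \eqref{xT}, $x_i\bT_i\oT_i=\oT_ix_{i+1}\oT_i=\oT_i\bT_ix_i$. Thus $Q$ commutes with
$x_i$. It also commutes with $x_i+x_{i+1}$ and with the other variables, so $Q=0$.

Now Lemma~\ref{cubic} applies, with $(a,b,c)=(\kappa,\kappa,0)$ and with
$(0,\kappa,\kappa)$. Together with \eqref{xT} it gives
\[
x_i\Delta=(\overline A\,\overline B\,A-B\,\overline A\,\overline B)\,x_{i+2}
=\Delta x_{i+2},\qquad
\Delta x_i=x_{i+2}\,(A\,\overline B\,\overline A-\overline B\,\overline A\,B)
=x_{i+2}\Delta .
\]
Since $\Delta$ commutes with $x_i+x_{i+1}+x_{i+2}$ and with the other variables, its kernel
is stable and $\Delta=0$.
\end{proof}

\subsection{Cherednik operators and intertwiners}

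\begin{definition}
The Cherednik operators $\bxi_j$ $(1\le j\le N)$, the raising operator $\bPhi$ and the
Yang-Baxter operators $\bY_i(z)$ $(1\le i<N,\ z\ne1)$ are
\begin{gather*}
\bxi_j=s^{j-N}\bT_{j-1}^{-1}\cdots\bT_1^{-1}\,\bw\,\bT_{N-1}\cdots\bT_j,\\
\bPhi=\bT_1^{-1}\cdots\bT_{N-1}^{-1}x_N,\qquad
\bY_i(z)=\bT_i+\frac{\kappa}{1-z}.
\end{gather*}
An element $P$ of $\M_\lambda$ has \emph{weight} $\zeta\in\K^N$ if $P\bxi_j=\zeta[j]P$ for
all $j$. We put $\zeta\Psi=[\zeta[2],\dots,\zeta[N],q\zeta[1]]$.
\end{definition}

The operator $\bPhi$ is injective and raises the degree by $1$. Since
$(\bT_i+1)(\bT_i-s)=0$, the operator $\bT_i+a$ is invertible for $a\ne1,-s$. Hence
\begin{equation}\label{invertible}
\bY_i(z)\text{ is invertible for }z\notin\{1,s,s^{-1}\}.
\end{equation}
For $(a,b,c)=\bigl(\frac\kappa{1-y},\frac\kappa{1-yz},\frac\kappa{1-z}\bigr)$ the condition
of Lemma~\ref{cubic} is the identity $(1-z)+(1-y)-(1-yz)=(1-y)(1-z)$. So the lemma also
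gives the Yang-Baxter equation
\begin{equation}\label{YB}
\bY_i(y)\bY_{i+1}(yz)\bY_i(z)=\bY_{i+1}(z)\bY_i(yz)\bY_{i+1}(y).
\end{equation}

\begin{lemma}\label{raising}
The raising operator satisfies
\begin{align}
\bPhi\bT_i&=\bT_{i+1}\bPhi\quad(i<N-1),&\bPhi^2\bT_{N-1}&=\bT_1\bPhi^2,\label{PhiT}\\
\bPhi\bxi_j&=\bxi_{j+1}\bPhi\quad(j<N),&\bPhi\bxi_N&=q\,\bxi_1\bPhi.\label{Phixi}
\end{align}
\end{lemma}

\begin{proof}
The first relation follows from \eqref{shift}, because $x_N$ commutes with $\bT_i$. Put
$\bT=\bT_{N-1}$, $U=\bT_1^{-1}\cdots\bT_{N-2}^{-1}$ and
$U'=\bT_2^{-1}\cdots\bT_{N-1}^{-1}$. By the first relation, \eqref{w} and \eqref{xT},
\[
U'\bPhi=\bPhi U,\qquad U'\bw=\bw U,\qquad \bT_1\bPhi=U'x_N,\qquad
s\bPhi=sU\bT^{-1}x_N=Ux_{N-1}\bT .
\]
As $x_N$ commutes with $U$ and $x_{N-1}x_N$ commutes with $\bT$, we have
$sx_N\bPhi=Ux_Nx_{N-1}\bT=\bPhi x_{N-1}\bT^2$. Therefore
\begin{align*}
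\bT_1\bPhi^2&=U'x_N\bPhi=s^{-1}\bPhi Ux_{N-1}\bT^2=\bPhi^2\bT,\\
\bT_1\bPhi\bw\bT&=U'x_N\bw\bT=\bw Ux_{N-1}\bT=s\bw\bPhi .
\end{align*}
The first line completes \eqref{PhiT}. The second gives, for $j<N$,
\begin{align*}
\bPhi\bxi_j&=s^{j-N}\bT_j^{-1}\cdots\bT_2^{-1}(\bPhi\bw\bT)\bT_{N-2}\cdots\bT_j\\
&=s^{j+1-N}\bT_j^{-1}\cdots\bT_1^{-1}\bw\,\bPhi\,\bT_{N-2}\cdots\bT_j=\bxi_{j+1}\bPhi .
\end{align*}
Finally, repeated use of \eqref{xT} shows that $\bPhi=s^{1-N}x_1\bT_1\cdots\bT_{N-1}$.
Hence $\bPhi\bxi_N=s^{1-N}x_1\bw=qs^{1-N}\bw x_N=q\bxi_1\bPhi$.
\end{proof}

\begin{lemma}\label{intertwine}
Suppose $P$ has weight $\zeta\in(\K^\times)^N$. Then $P\bPhi$ has weight $\zeta\Psi$. If
$z=\zeta[i+1]/\zeta[i]\ne1$, then $P\bY_i(z)$ has weight $\zeta s_i$.
\end{lemma}

\begin{proof}
The first claim is \eqref{Phixi}. For $j\ne i,i+1$ the operator $\bT_i$ commutes with
$\bxi_j$. Indeed, move it from left to right through $\bxi_j$, using \eqref{shift} and
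\eqref{w}. Its index is lowered by $1$ at $\bw$. It is raised by $1$ at
$\bT_{j-1}^{-1}\cdots\bT_1^{-1}$ if $i<j-1$, and at $\bT_{N-1}\cdots\bT_j$ if $i>j$. It
commutes with the remaining factor.

By definition $\bT_i\bxi_{i+1}\bT_i=s\bxi_i$, so $\bT_i\bxi_{i+1}=\bxi_i\oT_i$ and
$\oT_i\bxi_i=\bxi_{i+1}\bT_i$. With $a=\kappa/(1-z)$ we have $\bY_i(z)=\bT_i+a=\oT_i+az$,
and
\[
P(\bT_i+a)\bxi_{i+1}=\zeta[i]\,P(\oT_i+az),\qquad
P(\oT_i+az)\bxi_i=\zeta[i+1]\,P(\bT_i+a).\qedhere
\]
\end{proof}

\section{Simultaneous eigenfunctions}

\subsection{The Yang-Baxter graph}

For $v\in\N^N$ let $|v|$ be the sum of its entries. Let $r_v[i]$ be the rank of $v[i]$ when
the entries are sorted decreasingly, equal entries being taken from left to right.
Equivalently, $r_v$ ranks the distinct integers $Nv[i]-i$ in decreasing order.

\begin{definition}
The vertices of the graph $G_\lambda$ are the pairs $(\TT,v)\in\Tab_\lambda\times\N^N$, and
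its \emph{root} is $(\TT_\lambda,0)$. The \emph{spectral vector} $\zeta=\zeta_{v,\TT}$ of a
vertex is given by
\[
\zeta[i]=q^{v[i]}s^{\CT_\TT[r_v[i]]}.
\]
With $k=r_v[i]$, the arrows leaving $(\TT,v)$ are:
\begin{enumerate}
\item an arrow $\Psi$ to $(\TT,[v[2],\dots,v[N],v[1]+1])$;
\item an arrow $s_i$ to $(\TT,vs_i)$, if $v[i]<v[i+1]$;
\item an arrow $s_i$ to $(\TT^{(k,k+1)},v)$, if $v[i]=v[i+1]$ and
$\CT_\TT[k]-\CT_\TT[k+1]\ge2$.
\end{enumerate}
The arrow $\Psi$ carries the operator $\bPhi$, and an arrow $s_i$ carries
$\bY_i(\zeta[i+1]/\zeta[i])$. A \emph{walk} is a finite sequence of consecutive arrows, and
it carries the product of their operators, in order. A \emph{path} $\mathfrak P$ is a walk
from the root, and $P_{\mathfrak P}$ is the image of the constant $\TT_\lambda$ under its
operator.
\end{definition}

In \cite{DL} the vertex $(\TT,v)$ is written $(\TT,\zeta,v,r_v)$. That paper also draws a
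\emph{fall} $s_i$ to an extra vertex $\emptyset$ when $v[i]=v[i+1]$ and
$\CT_\TT[k]-\CT_\TT[k+1]=\pm1$. Our paths are its paths with no fall; falls are treated in
Corollary~\ref{falls}. As in \cite{DL}, put
\[
q^ns^m\succ q^{n'}s^{m'}\iff n>n',\ \text{ or }\ n=n'\text{ and }m\le m'-2 .
\]
This is a strict partial order, invariant under multiplication by $q$. The ratio of two
comparable elements is never $1$, $s$ or $s^{-1}$.

\begin{lemma}\label{graph}
A vertex is determined by its spectral vector. Naming the vertex $(\TT,v)$ by
$\zeta=\zeta_{v,\TT}$, we have:
\begin{enumerate}
\item The arrow $\Psi$ from $\zeta$ ends at $\zeta\Psi$. An arrow $\Psi$ enters $\zeta$ if
and only if $v[N]\ge1$.
\item An arrow $s_i$ enters $\zeta$ if and only if $\zeta[i]\succ\zeta[i+1]$, and then it
starts at $\zeta s_i$.
\item Arrows cannot be followed backwards indefinitely, and the root is the unique vertex
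that no arrow enters. In particular every vertex is the end of a path.
\end{enumerate}
\end{lemma}

\begin{proof}
The powers of $q$ give $v$. The powers of $s$ then give the contents, hence $\TT$.

(1) The arrow $\Psi$ rotates the list of integers $Nv[i]-i$ and adds $1$ to each, so it
rotates $r_v$. The second statement is clear.

(2) If $v[i]\ne v[i+1]$ then $r_{vs_i}$ is $r_v$ with its entries $i$ and $i+1$ exchanged.
If $v[i]=v[i+1]$ then $r_v[i+1]=k+1$, where $k=r_v[i]$. So both kinds of arrows $s_i$
exchange the entries $i$ and $i+1$ of the spectral vector. One of them enters $(\TT,v)$
exactly when $v[i]>v[i+1]$, or when $v[i]=v[i+1]$ and $\CT_\TT[k]\le\CT_\TT[k+1]-2$.

(3) The pair $\bigl(|v|,\ \#\{i<j:\zeta[i]\succ\zeta[j]\}\bigr)$ increases
lexicographically along each arrow. So, going backwards from any vertex, we reach a vertex
$(\TT,v)$ that no arrow enters. There $v$ is weakly increasing and $v[N]=0$, whence $v=0$.
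No entry $k$ of $\TT$ is in a column to the left of $k+1$, since otherwise
$\zeta[k]\succ\zeta[k+1]$. Thus $\TT=\TT_\lambda$.
\end{proof}

\begin{lemma}\label{diamond}
Two distinct arrows entering the same vertex are the last arrows of two walks that start at
the same vertex and carry the same operator.
\end{lemma}

\begin{proof}
Let the vertex be $\zeta=\zeta_{v,\TT}$. By Lemma~\ref{graph} the two arrows have different
labels, so there are four cases. In each of them we construct the walks backwards from
$\zeta$ by Lemma~\ref{graph}. The two sequences of labels act in the same way on spectral
vectors, so the two walks have the same start.

\emph{Labels $s_i,s_j$ with $|i-j|>1$.} The walks are $(s_j,s_i)$ and $(s_i,s_j)$. They
carry the same two commuting factors.

\emph{Labels $s_i,s_{i+1}$.} Here $\zeta[i]\succ\zeta[i+1]\succ\zeta[i+2]$. By
transitivity, the order of these three entries can be reversed along both
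$(s_i,s_{i+1},s_i)$ and $(s_{i+1},s_i,s_{i+1})$. The operators are the two sides of
\eqref{YB}, with $y=\zeta[i+1]/\zeta[i+2]$ and $z=\zeta[i]/\zeta[i+1]$.

\emph{Labels $\Psi,s_i$ with $i<N-1$.} Undoing $s_i$ does not change the last entry, and
undoing $\Psi$ moves $\zeta[i]\succ\zeta[i+1]$ to the places $i+1,i+2$. The walks are
$(\Psi,s_i)$ and $(s_{i+1},\Psi)$. By \eqref{PhiT} they carry
$\bPhi\bY_i(z)=\bY_{i+1}(z)\bPhi$, with $z=\zeta[i]/\zeta[i+1]$.

\emph{Labels $\Psi,s_{N-1}$.} Here $v[N-1]\ge v[N]\ge1$, so $\Psi$ can be undone twice,
both from $\zeta$ and from $\zeta s_{N-1}$. From $\zeta$ this brings
$q^{-1}\zeta[N-1]\succ q^{-1}\zeta[N]$ to the places $1,2$. The walks are
$(\Psi,\Psi,s_{N-1})$ and $(s_1,\Psi,\Psi)$. By \eqref{PhiT} they carry
$\bPhi^2\bY_{N-1}(z)=\bY_1(z)\bPhi^2$, with $z=\zeta[N-1]/\zeta[N]$.
\end{proof}

\begin{example}
For $\lambda=(2,1)$ the root is $[s,s^{-1},1]$, and the last case occurs in degree $2$:
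\begin{gather*}
[s,s^{-1},1]\xrightarrow{\Psi}[s^{-1},1,qs]\xrightarrow{\Psi}[1,qs,qs^{-1}]
\xrightarrow{s_2}[1,qs^{-1},qs],\\
[s,s^{-1},1]\xrightarrow{s_1}[s^{-1},s,1]\xrightarrow{\Psi}[s,1,qs^{-1}]
\xrightarrow{\Psi}[1,qs^{-1},qs].
\end{gather*}
Both paths carry $\bPhi^2\bY_2(s^{-2})=\bY_1(s^{-2})\bPhi^2$.
\end{example}

\subsection{Macdonald polynomials by counting}

\begin{theorem}[Dunkl and Luque]\label{main}
Every vertex $(\TT,v)$ of $G_\lambda$ is the end of a path $\mathfrak P$, and the following
hold.
\begin{enumerate}
\item The polynomial $P_{\mathfrak P}$ is nonzero and homogeneous of degree $|v|$, and
$P_{\mathfrak P}\,\bxi_i=\zeta_{v,\TT}[i]\,P_{\mathfrak P}$ for $1\le i\le N$.
\item It depends only on the end of $\mathfrak P$. We denote it by $P_{v,\TT}$, or by
$P_\zeta$ with $\zeta=\zeta_{v,\TT}$.
\item The polynomials $P_{v,\TT}$, for $v\in\N^N$ and $\TT\in\Tab_\lambda$, form a basis of
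$\M_\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Paths exist by Lemma~\ref{graph}.

(1) On $V_\lambda$ we have $\bw=T_1\cdots T_{N-1}$, hence $\bxi_i=\phi_i$. So
\eqref{murphy} is the claim for the empty path. By Lemmas~\ref{intertwine} and \ref{graph},
each arrow changes the weight and the degree as it changes $\zeta$ and $|v|$. Its operator
is injective, by \eqref{invertible} and Lemma~\ref{graph}(2).

(2) By Lemma~\ref{graph}(3) we may argue by induction, assuming the claim at the start of
every arrow that enters $\zeta$. Only the empty path ends at the root. For any other
$\zeta$, take two paths ending there. If their last arrows agree, the hypothesis applies at
once. If not, take the two walks that Lemma~\ref{diamond} attaches to these arrows, and
precede both by one path to their common start. The two new paths give the same polynomial.
Each of them also gives the same polynomial as the original path with the same last arrow.

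(3) Fix $d\ge0$. The $P_{v,\TT}$ with $|v|=d$ are nonzero and have distinct weights, so
they are linearly independent. They lie in the homogeneous component of degree $d$, whose
basis $x^v\otimes\TT$ is indexed by the same finite set of pairs. Hence they span that
component.
\end{proof}

\begin{corollary}\label{falls}
The operators $\bxi_i$ commute, and each simultaneous eigenfunction is a multiple of some
$P_\zeta$. A fall produces zero: if $z=\zeta[i+1]/\zeta[i]=s^{\pm1}$, then
$P_\zeta\bY_i(z)=0$.
\end{corollary}

\begin{proof}
The $\bxi_i$ are diagonal in a basis whose weights are distinct. At a fall,
$P_\zeta\bY_i(z)$ has weight $\zeta s_i$. A vertex with this spectral vector would have the
same $v$, and its tableau would have the contents of $\TT^{(k,k+1)}$, where $k=r_v[i]$.
Both fillings decrease along diagonals, so they would be equal. But $\TT^{(k,k+1)}$ is not
an RST.
\end{proof}

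\section{The bilinear form}

We now recover the biorthogonality formula of \cite[Section 6.3]{DL}. Two devices are taken
from Dunkl \cite{D}: the Dunkl operators are defined through the eigenbasis, and the form
is defined by its values and checked afterwards.

Put $C=\bT_{N-1}\cdots\bT_1$, so that $x_N=C\bPhi$. If no arrow $\Psi$ enters the vertex
$\eta=\zeta_{v,\TT}$, then $v[N]=0$, $r_v[N]=N$ and $\eta[N]=1$. Otherwise $\eta=\zeta\Psi$,
and $P_\eta=P_\zeta\bPhi$ is divisible by $x_N$. Hence the Dunkl operators
$\bD_N=(1-\bxi_N)x_N^{-1}$ and $\bD_i=s^{-1}\bT_i\bD_{i+1}\bT_i$ preserve $\M_\lambda$, and
\begin{equation}\label{lower}
P_\eta\bD_NC=\begin{cases}(1-q\zeta[1])P_\zeta&\text{if $\eta=\zeta\Psi$ for a vertex $\zeta$},\\
0&\text{otherwise.}\end{cases}
\end{equation}

A star denotes the replacement of $(q,s)$ by $(q^{-1},s^{-1})$, and $\M_\lambda^*$ is the
module built with these parameters. Extend $\zeta=\zeta_{v,\TT}$ to all integer indices by
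$\zeta[j+N]=q\zeta[j]$, let $\rho(z)=(1-sz)(1-s^{-1}z)/(1-z)^2$, and define the finite
products
\[
\Box(\zeta)=\prod_{i=1}^N\prod_{k=0}^{v[i]-1}(1-q^{-k}\zeta[i]),\qquad
\triangle(\zeta)=\prod_{i=1}^N\ \prod_{j>i,\ \zeta[i]\succ\zeta[j]}
\rho\bigl(\zeta[i]/\zeta[j]\bigr).
\]

\begin{theorem}[Dunkl and Luque]
There is a unique bilinear form on $\M_\lambda^*\times\M_\lambda$ for which different
degrees are orthogonal,
$\langle\TT^*,\TT'\rangle=\delta_{\TT,\TT'}\triangle(\zeta_{0,\TT})$, and
$\langle Px_i,Q\rangle=\langle P,Q\bD_i\rangle$ for all $i$. It is given by
\[
\langle P_\zeta^*,P_\eta\rangle=\delta_{\zeta,\eta}\,\Box(\zeta)\triangle(\zeta).
\]
\end{theorem}

\begin{proof}
Uniqueness is an induction on the degree. For existence, define the form by the last
formula. The first two conditions hold, because $P_{0,\TT}=\TT$ by \eqref{normal}. An arrow
$\Psi$ from $\zeta$ shifts the extended vector, so it fixes $\triangle$, and it multiplies
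$\Box$ by $1-q\zeta[1]$. An arrow $s_i$ from $\zeta$ fixes $\Box$ and multiplies
$\triangle$ by $\rho=\rho(z)$, where $z=\zeta[i+1]/\zeta[i]$.

We claim that $\langle P\bT_i^*,Q\rangle=\langle P,Q\bT_i^{-1}\rangle$. The basis splits
into pairs $(P_\zeta,P_{\zeta s_i})$, one for each arrow $s_i$, and single vectors, one for
each fall $s_i$. On a single vector $\bT_i$ is $s$ or $-1$ by Corollary~\ref{falls}, and
the claim is clear. For a pair put $a=\kappa/(1-z)$, so that $a^*=az/s$ and $\rho^*=\rho$.
From $P_\zeta(\bT_i+a)=P_{\zeta s_i}$ and the quadratic relation we get the matrices
\[
\bT_i=\begin{pmatrix}-a&1\\ s\rho&az\end{pmatrix},\qquad
\bT_i^*=\begin{pmatrix}-az/s&1\\ \rho/s&a/s\end{pmatrix},\qquad
\bT_i^{-1}=\begin{pmatrix}-az/s&1/s\\ \rho&a/s\end{pmatrix},
\]
whose rows are the images of the two vectors. The Gram matrix is a multiple of
$G=\mathrm{diag}(1,\rho)$, and $\bT_i^*G=G(\bT_i^{-1})^{\mathrm t}$. This proves the claim.

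By \eqref{lower}, $\langle P\bPhi^*,Q\rangle=\langle P,Q\bD_NC\rangle$. With the claim this
gives
\[
\langle Px_N,Q\rangle=\langle PC^*\bPhi^*,Q\rangle=\langle PC^*,Q\bD_NC\rangle
=\langle P,Q\bD_N\rangle .
\]
On $\M_\lambda^*$ we have $x_i=s^{-1}(\bT_i^*)^{-1}x_{i+1}(\bT_i^*)^{-1}$ by \eqref{xT}, so
the other indices follow by descending induction.
\end{proof}

\section{Conclusion}

The Macdonald basis has been obtained from the injectivity of the operators on the arrows
and from the local shape of the graph. The proof of Theorem~\ref{main} uses genericity only
to define $V_\lambda$, to separate the spectral vectors, and in \eqref{invertible}. Two
contents differ by at most $N-1$. So the proof applies unchanged to nonzero complex numbers
$q,s$ with $q^as^b\ne1$ for all integer pairs $(a,b)\neq(0,0)$ such that $|b|\le N$, which
is the range of parameters considered in \cite{D}.

An order on monomials is still needed for the description of the leading terms
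\cite[Theorem 4.15]{DL}. That is a separate statement, which is neither used nor reproved
here.

\end{document}
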